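\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{An $L^1$ estimate for Rivi\`ere's equation, and a gauge-free proof of
optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal $W^{2,p}$ regularity theorem of Sharp and
Topping for Rivi\`ere's equation on the disc. It rests on one observation: the
squared length of a solution of the adjoint equation is controlled by Wente's
inequality. No gauge, Hardy space, decay iteration or bootstrapping of exponents
is needed. Their $L\ln L$ compactness theorem is a consequence.
\end{abstract}

\section{Introduction}

Let $B_1$ denote the unit disc in $\R^2$, let
$\Omega\in L^2(B_1,so(m)\otimes\R^2)$, and consider weak solutions
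$u\in W^{1,2}(B_1,\R^m)$ of
\begin{equation}\label{eqn}
-\Delta u=\Omega.\nabla u+f,
\end{equation}
where $[\Omega.\nabla u]^i=\Omega^i_j\cdot\nabla u^j$. For $f\equiv0$ this is the
equation of Rivi\`ere \cite{Riv}, which includes that of harmonic maps from
surfaces. Although $\Omega.\nabla u$ is only known to be integrable, he showed
that the antisymmetry of $\Omega$ forces $u$ to be continuous, extending work of
H\'elein \cite{Hel}. The optimal regularity was found by Sharp and Topping
\cite[Theorem 1.1]{ST}, and our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[Optimal regularity]\label{reg}
Let $p\in(1,2)$, $f\in L^p(B_1,\R^m)$ and
$\Omega\in L^2(B_1,so(m)\otimes\R^2)$. Every weak solution
$u\in W^{1,2}(B_1,\R^m)$ of \eqref{eqn} lies in $W^{2,p}_{loc}(B_1)$. When
$f\equiv0$, it therefore lies in $W^{2,p}_{loc}$ for every $p\in[1,2)$ and in
$W^{1,q}_{loc}$ for every $q\in[1,\infty)$.

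Furthermore, there is $\eta_0=\eta_0(p,m)>0$ such that if
$\|\Omega\|_{L^2(B_1)}\le\eta_0$ and $U\subset\subset B_1$, then
\begin{equation}\label{w2p}
\|u\|_{W^{2,p}(U)}\le C(p,m,U)\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\end{equation}
\end{theorem}

The proof in \cite{ST} starts from Rivi\`ere's gauge, which is a perturbation of
Uhlenbeck's Coulomb gauge. Hardy space estimates \cite{CLMS} then give energy
decay. This is iterated to a Morrey bound, which is fed into Adams' potential
estimates \cite{Ad} to bootstrap towards the exponent $p$. Sharp \cite{Sh} runs
a similar scheme with the Coulomb gauge alone, a gauge which can be found by
minimisation (Schikorra \cite{Sch}). Guo, Xiang and Zheng \cite{GXZ} give another
proof of the decay step. Di Fratta \cite{DF} has recently obtained H\"older
continuity without a gauge, but for bounded solutions and under the different
hypothesis $\dv\Omega\in L^q$, $q>1$.

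We use none of these steps. Besides Sobolev inequalities and the standard theory
of the Laplacian, we need only Wente's inequality for smooth functions, whose
short proof is included. The same method gives the compactness theorem
\cite[Theorem 1.2]{ST}.

\begin{theorem}[Compactness]\label{comp}
There is $\eta_2=\eta_2(m)>0$ with the following property. Let
$u_n\in W^{1,2}(B_1,\R^m)$ weakly solve $-\Delta u_n=\Omega_n.\nabla u_n+f_n$,
where $\Omega_n\in L^2(B_1,so(m)\otimes\R^2)$ and
\[
\|\Omega_n\|_{L^2(B_1)}\le\eta_2,\qquad
\|u_n\|_{L^1(B_1)}+\|f_n\|_{L\ln L(B_1)}\le\Lambda<\infty.
\]
Then a subsequence of $\{u_n\}$ converges strongly in $W^{1,2}_{loc}(B_1)$.
\end{theorem}

Both theorems come from the following estimate. It takes the place of the decay
and $W^{2,1}$ estimates of \cite{ST}, which we neither use nor reprove.

\begin{theorem}[$L^1$ estimate]\label{key}
Let $\Omega\in L^2(B_1,so(m)\otimes\R^2)$ with $\|\Omega\|_{L^2(B_1)}\le1$. If
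$w\in W^{1,2}_0(B_1,\R^m)$ weakly solves $-\Delta w=\Omega.\nabla w+g$ with
$g\in L^1(B_1,\R^m)$, then
\begin{equation}\label{l1}
\int_E|\nabla w|\le4|E|^{1/2}\|g\|_{L^1(B_1)}
\end{equation}
for every measurable $E\subset B_1$. In particular, if $g=0$ then $w=0$.
\end{theorem}

Theorem \ref{reg} needs only the last assertion. For small $\Omega$ the Dirichlet
problem can be solved in $W^{2,p}$ by perturbation, and uniqueness identifies
this solution with a cut-off of $u$. This passage from uniqueness to regularity
was used by Filonov \cite{Fil} for scalar equations with divergence-free drift,
and by Le \cite{Le} for drifts whose divergence is small in the Hardy space.

We prove Theorem \ref{key} by Stampacchia's duality method \cite{Sta}, which
calls for an $L^\infty$ bound on solutions of the adjoint equation
$\dv(\nabla v+\Omega v)=\dv G$. The importance of this equation was discovered by
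Rivi\`ere: for $G=0$ it is solved by the rows of his gauge. He bounds these using
Wente's inequality, after first passing to a Coulomb gauge. The step that is new
here, to the best of my knowledge, is to apply Wente's inequality directly to
the scalar function $|v|^2$, through the identity \eqref{identity} below.

After fixing notation in Section \ref{prelim}, we prove Theorem \ref{key} in
Section \ref{pkey} and Theorem \ref{reg} in Section \ref{preg}. Theorem
\ref{comp} is deduced in Section \ref{pcomp}. The classical facts that we use
are stated in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(B_1)$ and sum over repeated indices.
For $w\in W^{1,2}(B_1,\R^m)$ we define the distribution
\[
Lw:=-\Delta w-\Omega.\nabla w.
\]
For $\R^m$-valued $v$, we let $\Omega v$ be the $m$-tuple of vector fields
$\Omega^i_jv^j$. All pointwise norms are Euclidean, so that
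$|\Omega v|\le|\Omega||v|$ and $|\Omega.\nabla w|\le|\Omega||\nabla w|$. For
$p\in(1,2)$ we put $p^*=\frac{2p}{2-p}$; thus $\frac1p=\frac12+\frac1{p^*}$.

\subsection{Scaling}\label{scaling}

If $u$ solves \eqref{eqn} and $B_\rho(x_0)\subset B_1$, then $u(x_0+\rho x)$
solves \eqref{eqn} on $B_1$ with data $\hat\Omega(x)=\rho\,\Omega(x_0+\rho x)$
and $\hat f(x)=\rho^2f(x_0+\rho x)$. Here
$\|\hat\Omega\|_2=\|\Omega\|_{L^2(B_\rho(x_0))}$, which tends to zero with $\rho$.

\section{Proof of the $L^1$ estimate, Theorem \ref{key}}\label{pkey}

We begin with the adjoint equation, where it is enough to treat smooth data.

\begin{lemma}\label{adjoint}
Let $\Omega\in C_c^\infty(B_1,so(m)\otimes\R^2)$ with $\|\Omega\|_2\le1$. Let
$E\subset B_1$ be open, and let $G\in C_c^\infty(E,\R^m\otimes\R^2)$ with
$|G|\le1$. Then the problem
\begin{equation}\label{adj}
\dv(\nabla v+\Omega v)=\dv G\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1
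\end{equation}
has a solution $v\in C^\infty(\overline{B_1},\R^m)$ with
$\|v\|_\infty\le4|E|^{1/2}$.
\end{lemma}

\begin{proof}
We first prove the bound for any solution $v\in W_0^{1,2}$. As the data are
smooth, $v$ is smooth on $\overline{B_1}$ (Appendix \ref{standard}), so
$M:=\|v\|_\infty$ is finite. The vector fields
\[
X^i:=\nabla v^i+\Omega^i_jv^j-G^i
\]
are divergence free. Hence $X$ is orthogonal to $\nabla v$ in $L^2$, and
\begin{equation}\label{energy}
2\|\nabla v\|_2\|X\|_2\le\|\nabla v\|_2^2+\|X\|_2^2=\|\Omega v-G\|_2^2
\le2(M^2+|E|).
\end{equation}
By antisymmetry, $v^i\Omega^i_jv^j=0$. Therefore
$\frac12\nabla|v|^2=v^iX^i+v^iG^i$, and taking the divergence gives
\begin{equation}\label{identity}
\tfrac12\Delta|v|^2=\nabla v^i\cdot X^i+\dv(v^iG^i).
\end{equation}
Since $|v|^2$ vanishes on $\partial B_1$, we may apply Wente's inequality
\eqref{wente} to the first term on the right, and the Green's function bound
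\eqref{green} to the second. Together with \eqref{energy}, they yield
\[
\frac12M^2\le\frac1{2\pi}(M^2+|E|)+\frac2{\sqrt\pi}M|E|^{1/2}.
\]
Because $\frac1{2\pi}<\frac16$ and $\frac2{\sqrt\pi}<\frac76$, we obtain
$2M^2\le|E|+7M|E|^{1/2}$, whence $M\le4|E|^{1/2}$.

For existence, note that $v\mapsto\dv(\nabla v+\Omega v)$ is a compact
perturbation of the isomorphism $\Delta:W_0^{1,2}\to H^{-1}$. It is injective, by
the bound just proved with $G=0$ and $E=\emptyset$. By the Fredholm alternative
it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Assume for now that $\Omega\in C_c^\infty$ and that $E$ is open. Take $G$ and $v$
as in Lemma \ref{adjoint}. Being smooth and zero on $\partial B_1$, the function
$v$ is a limit of $C_c^\infty$ functions, both uniformly and in $W^{1,2}$. We may
thus test $Lw=g$ with $v$, as well as \eqref{adj} with $w$. Using
$\Omega^i_j=-\Omega^j_i$, we find
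\[
\int\nabla w^i\cdot G^i=\int\nabla w^i\cdot(\nabla v^i+\Omega^i_jv^j)
=\int\big(\nabla w^j\cdot\nabla v^j-v^j\,\Omega^j_i\cdot\nabla w^i\big)
=\int g^jv^j.
\]
The last integral is at most $4|E|^{1/2}\|g\|_1$, and the supremum over $G$ gives
\eqref{l1}. Measurable sets $E$ follow by outer regularity of Lebesgue measure.

For general $\Omega$, choose antisymmetric $\Omega_k\in C_c^\infty$ with
$\|\Omega_k\|_2\le1$ and $\Omega_k\to\Omega$ in $L^2$. The same function $w$
solves
\[
-\Delta w=\Omega_k.\nabla w+g_k,\qquad g_k:=g+(\Omega-\Omega_k).\nabla w,
\]
and $g_k\to g$ in $L^1$ because $\nabla w\in L^2$. So \eqref{l1} passes to the
limit.
\end{proof}

\section{Proof of the regularity, Theorem \ref{reg}}\label{preg}

Throughout this section $C$ depends only on $p$ and $m$.

\begin{lemma}\label{dirichlet}
For $p\in(1,2)$ there is $\eta_0=\eta_0(p,m)\in(0,1]$ such that if
$\|\Omega\|_2\le\eta_0$ and $g\in L^p(B_1,\R^m)$, then $Lw=g$ has exactly one
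solution $w\in W_0^{1,2}(B_1,\R^m)$. It lies in $W^{2,p}(B_1)$, and
$\|w\|_{W^{2,p}(B_1)}\le C\|g\|_p$.
\end{lemma}

\begin{proof}
The operator $-\Delta:W^{2,p}\cap W_0^{1,p}\to L^p$ is an isomorphism, and
\[
\|\Omega.\nabla w\|_p\le\|\Omega\|_2\|\nabla w\|_{p^*}
\le C\eta_0\|w\|_{W^{2,p}(B_1)}.
\]
For small $\eta_0$, therefore, $L$ is an isomorphism between the same spaces,
with $\|L^{-1}\|\le C$. The solution $L^{-1}g$ lies in $W_0^{1,2}$ since
$p^*>2$. By Theorem \ref{key} there is no other solution in $W_0^{1,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Suppose first that $\|\Omega\|_2\le\eta_0$. Given $\frac12\le r<s<1$, choose
$\zeta\in C_c^\infty(B_s,[0,1])$ with $\zeta=1$ on $B_r$ and
$|\nabla\zeta|+|\Delta\zeta|\le C(s-r)^{-2}$. Then $\zeta u\in W_0^{1,2}$ and
\[
L(\zeta u)=\zeta f-2\nabla\zeta\cdot\nabla u-(\Delta\zeta)u
-(\Omega u)\cdot\nabla\zeta .
\]
The right-hand side is in $L^p$, since
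$\|\Omega u\|_{L^p(B_s)}\le\|u\|_{L^{p^*}(B_s)}\le C\|u\|_{W^{1,p}(B_s)}$.
By Lemma \ref{dirichlet}, $\zeta u\in W^{2,p}(B_1)$ and
\begin{equation}\label{local}
N(r):=\|u\|_{W^{2,p}(B_r)}\le C\|f\|_p+C(s-r)^{-2}\|u\|_{W^{1,p}(B_s)}.
\end{equation}
Thus $u\in W^{2,p}_{loc}(B_1)$. For arbitrary $\Omega$, Section \ref{scaling}
lets us apply this on a small disc about each point, with the same conclusion.
The claims for $f\equiv0$ follow by Sobolev embedding.

To obtain \eqref{w2p} we weaken the norm of $u$ on the right of \eqref{local}, by
the usual weighted interpolation (compare \cite[Theorem 9.11]{GT}). Fix
$R\in(\frac12,1)$ with $U\subset\subset B_R$, and set
\[
S:=\sup_{1/2\le r<R}(R-r)^8N(r)\le N(R)<\infty.
\]
Take $s=\frac12(r+R)$ in \eqref{local}, so that $R-r=2(s-r)=2(R-s)$. By the
interpolation inequality \eqref{interp},
\[
(R-r)^8N(r)\le C\|f\|_p+C(R-s)^6N(s)^{3/4}\|u\|_1^{1/4}
\le C\|f\|_p+CS^{3/4}\|u\|_1^{1/4}.
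\]
Taking the supremum over $r$ and using Young's inequality, we get
$S\le C(\|f\|_p+\|u\|_1)$. Since $U\subset B_r$ for some $r\in[\frac12,R)$, this
proves \eqref{w2p}.
\end{proof}

\section{Proof of the $L\ln L$ compactness, Theorem \ref{comp}}\label{pcomp}

Let $\eta_2:=\eta_0(\frac43,m)$ and write $[g]:=\int_{B_1}|g|\ln^+|g|$. This
quantity is bounded on bounded subsets of $L\ln L$ (Appendix \ref{llnl}).

\begin{lemma}\label{llnlest}
If $\|\Omega\|_2\le\eta_2$ and $[g]<\infty$, then $Lw=g$ has a solution
$w\in W_0^{1,2}(B_1,\R^m)$ with $\|\nabla w\|_2^2\le C(m)\|g\|_1(1+[g])$.
\end{lemma}

\begin{proof}
We interpolate in the manner of Marcinkiewicz. For bounded $g$, let $w$ be given
by Lemma \ref{dirichlet} with $p=\frac43$, so that
$\|\nabla w\|_4\le C\|g\|_\infty$. Put
$\mu(\lambda):=|\{|\nabla w|>\lambda\}|^{1/2}$. Theorem \ref{key} with
$E=\{|\nabla w|>\lambda\}$, and Chebyshev's inequality, give respectively
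\begin{equation}\label{weak}
\mu(\lambda)\le4\lambda^{-1}\|g\|_1,\qquad
\mu(\lambda)\le C\lambda^{-2}\|g\|_\infty^2.
\end{equation}
Split $g$ into the parts where $|g|>\lambda^{1/4}$ and where
$|g|\le\lambda^{1/4}$. Applying the first bound to the first part and the second
to the second, both at level $\lambda/2$, we find by linearity that
\[
\mu(\lambda)\le\frac8\lambda\int_{\{|g|>\lambda^{1/4}\}}|g|+C\lambda^{-3/2}.
\]
Integrating this over $\lambda\ge1$, and using $\mu\le\sqrt\pi$ elsewhere, gives
$\int_0^\infty\mu\le C(1+[g])$. Hence, by \eqref{weak},
\[
\|\nabla w\|_2^2=2\int_0^\infty\lambda\mu(\lambda)^2\,d\lambda
\le8\|g\|_1\int_0^\infty\mu(\lambda)\,d\lambda\le C\|g\|_1(1+[g]).
\]
For general $g$, let $g_k:=g\mathbf 1_{\{|g|\le k\}}$. Then $g_k\to g$ in $L^1$
and $[g_k-g_l]\le[g]$. The corresponding solutions are therefore Cauchy in
$W_0^{1,2}$, and their limit is the required $w$.
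\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Fix $r<1$ and $K>1$, and let $g_n:=f_n\mathbf 1_{\{|f_n|>K\}}$. Then
$\|g_n\|_1\le[f_n]/\ln K$, so Lemma \ref{llnlest} provides $w_n\in W_0^{1,2}$
with
\[
-\Delta w_n=\Omega_n.\nabla w_n+g_n,\qquad
\|w_n\|_{W^{1,2}(B_1)}^2\le\frac{C(m,\Lambda)}{\ln K}.
\]
The functions $u_n-w_n$ are bounded in $L^1$, and solve \eqref{eqn} with
potential $\Omega_n$ and inhomogeneous term bounded by $K$. By Theorem \ref{reg}
they are bounded in $W^{2,4/3}(B_r)$, and hence precompact in $W^{1,2}(B_r)$. As
$K$ is arbitrary, $\{u_n\}$ is totally bounded in $W^{1,2}(B_r)$. Letting
$r\uparrow1$ and taking a diagonal subsequence finishes the proof.
\end{proof}

\appendix
\section{Background results}

\subsection{Wente's inequality}

The second part of the next lemma is Wente's inequality \cite{Wen}. We recall the
classical proof in polar coordinates; see \cite{BC} and \cite[Chapter 3]{Hel}.

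\begin{lemma}
Let $\phi$, $a=(a^i)$ and the vector fields $F$, $X=(X^i)$ be smooth on
$\overline{B_1}$, with $\phi=0$ on $\partial B_1$.
\begin{enumerate}
\item If $\Delta\phi=\dv F$ and $F$ vanishes outside a measurable set $E$, then
\begin{equation}\label{green}
\|\phi\|_\infty\le\frac2{\sqrt\pi}\|F\|_\infty|E|^{1/2}.
\end{equation}
\item If $\Delta\phi=\nabla a^i\cdot X^i$ and each $X^i$ is divergence free, then
\begin{equation}\label{wente}
\|\phi\|_\infty\le\frac1{2\pi}\|\nabla a\|_2\|X\|_2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In complex notation, the Green's function of the disc is
$\Gamma(x,y)=\frac1{2\pi}\ln\big|\frac{y-x}{1-\bar xy}\big|$. If
$\Delta\phi=\dv F$, then
\begin{equation}\label{rep}
\phi(x)=-\int_{B_1}\nabla_y\Gamma(x,y)\cdot F(y)\,dy.
\end{equation}
Since $|1-\bar xy|\ge|y-x|$, we have $|\nabla_y\Gamma|\le(\pi|y-x|)^{-1}$. Among
sets of given area, $\int_E|y-x|^{-1}dy$ is largest for the disc centred at $x$,
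where it equals $2\sqrt{\pi|E|}$. This proves \eqref{green}.

For the second part, write $X^i=\nabla^\perp b^i$. Composing $\phi$, $a$ and $b$
with a M\"obius automorphism of the disc preserves the equation and the Dirichlet
integrals, so it is enough to bound $\phi(0)$. Let $\bar a_r$ be the mean of $a$
over $\partial B_r$. Each $X^i$ has zero flux through $\partial B_r$, so
\eqref{rep} with $F=a^iX^i$ gives
\[
\phi(0)=-\frac1{2\pi}\int_0^1\frac1r\int_{\partial B_r}
(a^i-\bar a_r^i)\,X^i\cdot\nu\,ds\,dr .
\]
Now use Wirtinger's inequality
$\|a-\bar a_r\|_{L^2(\partial B_r)}\le r\|\nabla a\|_{L^2(\partial B_r)}$ and
Cauchy--Schwarz, first on each circle and then in $r$.
\end{proof}

\subsection{Elliptic estimates and embeddings}\label{standard}

\begin{enumerate}
\item If $v\in W_0^{1,2}(B_1)$ and $\Delta v\in W^{k,2}(B_1)$ with $k\ge0$, then
$v\in W^{k+2,2}(B_1)$ \cite[Theorem 8.13]{GT}. For smooth $\Omega$ and $G$, a
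$W^{1,2}_0$ solution of $\Delta v=\dv(G-\Omega v)$ is therefore smooth on
$\overline{B_1}$.

\item For $1<p<\infty$, the map
$\Delta:W^{2,p}(B_1)\cap W_0^{1,p}(B_1)\to L^p(B_1)$ is an isomorphism
\cite[Theorem 9.15 and Lemma 9.17]{GT}.

\item Let $p\in(1,2)$ and $s\in[\frac12,1]$. On $B_s$, with constants independent
of $s$, we have $W^{1,p}\hookrightarrow L^{p^*}$,
$W^{2,p}\hookrightarrow L^\infty$ and
$\|u\|_{W^{1,p}}^2\le C\|u\|_{W^{2,p}}\|u\|_{L^p}$
\cite[Theorems 4.12 and 5.2]{AF}. As
$\|u\|_{L^p}^2\le C\|u\|_{L^2}^2\le C\|u\|_{L^\infty}\|u\|_{L^1}$, it follows that
\begin{equation}\label{interp}
\|u\|_{W^{1,p}(B_s)}\le C\|u\|_{W^{2,p}(B_s)}^{3/4}\|u\|_{L^1(B_s)}^{1/4}.
\end{equation}
\end{enumerate}

\subsection{The space $L\ln L$}\label{llnl}

The norm of $L\ln L(B_1)$ is equivalent to
$\int_0^\pi f^*(t)\ln(2+\frac1t)\,dt$, where $f^*$ is the nonincreasing
rearrangement of $|f|$; in particular it controls $\|f\|_1$. From
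$f^*(t)\le\|f\|_1/t$ we get $\ln^+f^*(t)\le\ln^+\|f\|_1+\ln(2+\frac1t)$. A bound
on $\|f\|_{L\ln L}$ thus gives a bound on $[f]=\int_0^\pi f^*\ln^+f^*$.

\end{document}
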